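\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\pol}{\mathbb{P}}
\newcommand{\rat}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Adaptive pole selection with optimal convergence rate\\ in block rational Krylov solvers for Sylvester equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Galerkin projection onto block rational Krylov subspaces for Sylvester equations with low-rank right-hand side. Casulli and Robol gave a formula for the residual and derived adaptive pole selection heuristics from it, without a convergence rate. We remove the genericity assumptions from that formula and turn it into a convergence theorem. If each new pole approximately maximizes the norm of the residual of a shifted linear system, then the method converges at the Zolotarev rate, which no low-rank method can improve. This holds for every block size and for nonnormal coefficients with disjoint fields of values. The loss with respect to optimal poles is subexponential, it is polynomial for Hermitian coefficients, and in general it cannot be bounded. We also show that the determinant heuristic and its subsampled variant miss this rate. For a Lyapunov equation with block size two and condition number $\lambda$, they can need of the order of $\lambda^{1/4}$ steps per digit, instead of $\log\lambda$.
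\end{abstract}

\section{Introduction}

Let $A\in\C^{n\times n}$ and $B\in\C^{m\times m}$, and consider the Sylvester equation
\begin{equation}\label{eq:sylv}
 AX-XB=\vec u\vec v^H,\qquad \vec u\in\C^{n\times b},\quad \vec v\in\C^{m\times b},
\end{equation}
where $\vec u,\vec v\ne0$ have few columns. A Galerkin method selects matrices $U,V$ with orthonormal columns and returns $UYV^H$, where
\begin{equation}\label{eq:proj}
 A_UY-YB_V=U^H\vec u\vec v^HV,\qquad A_U=U^HAU,\quad B_V=V^HBV .
\end{equation}
When $U$ and $V$ span block rational Krylov subspaces, the accuracy is decided by the poles.

The benchmark comes from rational approximation. Suppose that the fields of values of $A$ and $B$ lie in disjoint convex sets $E$ and $F$. The Zolotarev numbers of this pair decay like $q^k$ for a constant $q=q(E,F)<1$, and they control the singular values of $X$ \cite{BT}. For $b=1$, Beckermann \cite{Beck} bounded the Galerkin residual for prescribed poles, and his bounds give the rate $q^k$ for poles computed in advance from $E$ and $F$.

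In practice the poles are more often chosen during the iteration. Druskin, Lieberman and Zaslavsky \cite{DLZ} and Druskin and Simoncini \cite{DS} place the next pole where the residual of a shifted linear system is largest. For $b>1$, a rule based on a determinant was suggested in \cite{DS}, and the norm of the block residual is used in the tangential method of \cite{DSZ}. Casulli and Robol \cite[Theorem~6.1]{CR} extended Beckermann's residual formula to $b>1$ by means of block characteristic polynomials. From it they derived the determinant rule, called \texttt{ADM}, and a subsampled variant, called \texttt{sADM}. Related formulas and pole-dependent bounds have since been obtained for tensor equations \cite{Cas}, matrix functions \cite{MR} and tangential methods \cite{XZ}.

These results do not say how fast the adaptive methods converge. The theory of weak greedy algorithms \cite{Binev,DPW}, used for rational Krylov methods in \cite{DHS}, gives exponential convergence with a loss in the exponent. To our knowledge, the rate $q^k$ has not been proved for these adaptive rules, even when $b=1$ and $A$ is Hermitian.

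Our main result, Theorem~\ref{thm:main}, strengthens \cite[Theorem~6.1]{CR} in two ways. It represents the residual whenever \eqref{eq:proj} is uniquely solvable, so that deflation is allowed. More importantly, it bounds the residual after $k$ greedy steps by products of the form
\[
 e^{O(\log^2k)}\prod_{l=1}^k Z_l^{1/l},
\]
where $Z_l$ is the $l$th Zolotarev number of the coefficient matrix itself. This gives the rate $q^k$, with constants independent of $n$, $m$ and $b$, and a better rate for normal matrices with gaps in the spectrum. We then ask whether the factor in front can be removed, and whether the rules of \cite{CR} are equally good. Both answers are negative. For Hermitian coefficients we reduce the factor to a power of $k$.

The proof starts from a determinant estimate of the kind used in \cite{DPW} and, for pivoted factorizations, in \cite{Gilles}. Used once, such an estimate controls the geometric mean of all the residuals, and yields only $q^{k/2}$. We observe that a rational Krylov method can be restarted from any of its own residuals, so that the estimate holds on every window of consecutive steps. The windows are then combined as in Wilkinson's analysis of complete pivoting \cite{Wilk}. The Hermitian refinement adapts an argument of Andrievskii and Nazarov \cite{AN} for Leja points.

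Section~\ref{sec:notation} fixes the notation. Sections~\ref{sec:zol} and \ref{sec:krylov} contain the tools on Zolotarev numbers and on block rational Krylov subspaces. The main theorem is stated and proved in Section~\ref{sec:main}, where its sharpness is also discussed. Section~\ref{sec:herm} deals with Hermitian coefficients, and Section~\ref{sec:det} with the determinant rules.

\section{Notation}\label{sec:notation}

As in \cite{CR}, $\Lambda(A)$ is the spectrum of $A$, $\W(A)$ is its field of values, and block vectors are written in bold. The spectral and Frobenius norms are $\norm{\cdot}_2$ and $\norm{\cdot}_F$, and $s_1(M)\ge s_2(M)\ge\dots$ are the singular values of $M$. We write $z-A$ for $zI-A$, $\oplus$ for the block diagonal sum, $\pol_l$ for the scalar polynomials of degree at most $l$, and $\bar E$ for the complex conjugate of a set $E$. Contours are positively oriented. For a compact set $F$ disjoint from $\W(A)$ we put
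\[
 \delta=\dist(\W(A),F),\qquad \Delta=\max_{z\in F}\norm{z-A}_2,\qquad \kappa(A,F)=\Delta/\delta\ge1 .
\]
If $U$ has orthonormal columns, then $\W(A_U)\subseteq\W(A)$, so $\norm{(z-A_U)^{-1}}_2\le1/\delta$ on $F$.

\section{Rational functions and Zolotarev numbers}\label{sec:zol}

The Zolotarev numbers of two disjoint compact sets, and those of a matrix and a set, are
\[
 Z_l(E,F)=\inf_f\ \max_E|f|\,\max_F|1/f|,\qquad
 Z_l(A,F)=\inf_f\ \norm{f(A)}_2\,\max_F|1/f| .
\]
Here $f$ ranges over the quotients of two elements of $\pol_l$ with no zeros on $F$ and no poles on $E$ or on $\Lambda(A)$, respectively. Note that $Z_l(E,F)=Z_l(F,E)$, and that $Z_l(A,F)=Z_l(\Lambda(A),F)$ if $A$ is normal.

We use two known results. Let $E,F$ be disjoint compact convex sets, neither of them a point, and let $q=q(E,F)=\exp(-1/\operatorname{cap}(E,F))$, where $\operatorname{cap}$ is the condenser capacity. Gonchar \cite{Gon} proved that
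\begin{equation}\label{eq:gonchar}
 Z_l(E,F)\ge q^l,\qquad \lim_{l\to\infty}Z_l(E,F)^{1/l}=q .
\end{equation}
Crouzeix and Palencia \cite{CP} proved that, for every square matrix $S$ and every matrix-valued function $G$ holomorphic near $\W(S)$,
\begin{equation}\label{eq:CP}
 \Big\lVert\frac1{2\pi i}\oint (z-S)^{-1}\otimes G(z)\,dz\Big\rVert_2\le(1+\sqrt2)\max_{z\in\W(S)}\norm{G(z)}_2 ,
\end{equation}
where the contour encloses $\Lambda(S)$. In particular,
\begin{equation}\label{eq:ZAZE}
 Z_l(A,F)\le(1+\sqrt2)\,Z_l(E,F)\qquad\text{if }\W(A)\subseteq E .
\end{equation}

The next lemma limits how independent a family of resolvents can be. Its proof combines the determinant technique of \cite{DPW} with the low-rank approximation behind \cite{BT}.

\begin{lemma}\label{lem:volume}
Let $F$ be compact and disjoint from $\W(A)$, and let $x_0,\dots,x_L\in F$. Let $d_l$ be the distance, in the spectral norm, from $(x_l-A)^{-1}$ to the span of the matrices $(x_i-A)^{-1}$ with $i<l$. Then
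\[
 \prod_{l=0}^Ld_l\le\Big(\frac{L+1}{\delta}\Big)^{L+1}\prod_{l=1}^LZ_l(A,F).
\]
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem there are linear functionals $\varphi_l$ on $\C^{n\times n}$, of norm at most one, such that $\varphi_l((x_i-A)^{-1})$ equals $0$ for $i<l$ and $d_l$ for $i=l$. The matrix $M=[\varphi_l((x_i-A)^{-1})]_{l,i=0}^L$ is triangular, so $\prod_ld_l=|\det M|=\prod_l s_{l+1}(M)$. Its entries are bounded by $1/\delta$, hence $s_1(M)\le(L+1)/\delta$.

Let $f=p_1/p_2$ be admissible for $Z_l(A,F)$. The polynomial $p_1(z)p_2(x)-p_2(z)p_1(x)$ is divisible by $z-x$, and the quotient has degree less than $l$ in $z$. Therefore
\[
 (z-A)^{-1}=\frac1{f(z)}\,f(A)(z-A)^{-1}+\sum_{s=0}^{l-1}\frac{z^s}{p_1(z)}\,N_s
\]
for some matrices $N_s$ independent of $z$. The sum contributes to $M$ a matrix of rank at most $l$. The first term contributes entries bounded by $\norm{f(A)}_2\max_F|1/f|/\delta$. Thus $s_{l+1}(M)\le(L+1)Z_l(A,F)/\delta$, and we multiply these bounds.
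\end{proof}

\section{Block rational Krylov methods}\label{sec:krylov}

Let $F$ be compact and disjoint from $\W(A)$, and write $\kappa=\kappa(A,F)$. We take $\xi_0=\infty$, as in the algorithm of \cite{CR}, and further poles $\xi_1,\xi_2,\ldots\in F$. With $Q_k(z)=\prod_{i=1}^k(z-\xi_i)$, we define $\rat_k(A,\vec u)\subseteq\C^n$ as the span of the columns of
\[
 p(A)Q_k(A)^{-1}\vec u,\qquad p\in\pol_k .
\]
Thus $k$ counts the finite poles. These spaces are nested, and no assumption is made on their dimensions.

For any $U$ with orthonormal columns, the \emph{shifted residual} of $(A,\vec u,U)$ is
\[
 \vec r(z)=\vec u-(z-A)U(z-A_U)^{-1}U^H\vec u .
\]
We denote it by $\vec r_k(z)$ when the range of $U$ is $\rat_k(A,\vec u)$, and we set $\sigma_k=\max_{z\in F}\norm{\vec r_k(z)}_2$.

\begin{definition}
Let $0<\tau\le1$. The poles are \emph{$\tau$-greedy on $F$} if $\norm{\vec r_j(\xi_{j+1})}_2\ge\tau\sigma_j$ at every step $j\ge0$.
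\end{definition}

\begin{remark}\label{rem:cost}
Since the range of $U$ contains that of $\vec u$, we have
\[
 \vec r_k(z)=(I-UU^H)AU\,(z-A_U)^{-1}U^H\vec u .
\]
The factor $(I-UU^H)AU$ has rank at most $b$, and the pole reordering of \cite{CR} provides it in factored form. So $\norm{\vec r_k(z)}_2$ can be evaluated from projected matrices alone. The parameter $\tau$ accounts for inexact maximization. For $b=1$ and $\tau=1$ this is the rule of \cite{DLZ,DS}, with a fixed search set.
\end{remark}

We first recall the usual quasi-optimality of Galerkin residuals.

\begin{lemma}\label{lem:quasi}
If the columns of $\vec y$ belong to $\rat_k(A,\vec u)$ and $z\in F$, then
\[
 \norm{\vec r_k(z)}_2\le\kappa\,\norm{\vec u-(z-A)\vec y}_2 .
\]
In particular $\sigma_0\le\kappa\norm{\vec u}_2$, and $\vec r_k(\xi_i)=0$ for $1\le i\le k$.
\end{lemma}

\begin{proof}
The matrix $P=(z-A)U(z-A_U)^{-1}U^H$ is a projector with $\norm P_2\le\kappa$, and it fixes $(z-A)\vec y$. Hence $\vec r_k(z)=(I-P)(\vec u-(z-A)\vec y)$. A projector other than $0$ and $I$ satisfies $\norm{I-P}_2=\norm P_2$ \cite{Szyld}, so $\norm{I-P}_2\le\kappa$ in all cases. For the last claims take $\vec y=0$ and $\vec y=(\xi_i-A)^{-1}\vec u$.
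\end{proof}

The following restart property says that later poles act on the residual left by earlier ones.

\begin{lemma}\label{lem:restart}
Let $0\le j<l$ and $z\in F\setminus\{\xi_{j+1},\dots,\xi_l\}$. If $f(x)=p(x)/\prod_{i=j+1}^l(x-\xi_i)$ with $p\in\pol_{l-j}$ and $f(z)=1$, then
\[
 \norm{\vec r_l(z)}_2\le\kappa\,\norm{f(A)}_2\,\norm{\vec r_j(z)}_2 .
\]
\end{lemma}

\begin{proof}
Write $\vec r_j(z)=\vec u-(z-A)\vec y_j$, where the columns of $\vec y_j$ lie in $\rat_j(A,\vec u)$. The columns of $\vec r_j(z)$ are combinations of those of $A^sQ_j(A)^{-1}\vec u$ with $s\le j+1$. The function $\tilde f(x)=(1-f(x))/(z-x)$ has the same denominator as $f$ and a numerator in $\pol_{l-j-1}$. So the columns of $\vec y=\vec y_j+\tilde f(A)\vec r_j(z)$ lie in $\rat_l(A,\vec u)$. Since $\vec u-(z-A)\vec y=f(A)\vec r_j(z)$, Lemma~\ref{lem:quasi} applies.
\end{proof}

\section{Residual and pole selection}\label{sec:main}

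We can now state the main result. For $\kappa\ge1$ and $0<\tau\le1$ let
\[
 C_k(\kappa,\tau)=\kappa^2\prod_{l=1}^k\Big(\frac{e\,\kappa^2(l+1)}{\tau}\Big)^{1/l},
\]
so that $\log C_k=\frac12\log^2k+O(\log(2\kappa/\tau)\log k)$ for $k\ge2$.

\begin{theorem}\label{thm:main}
Let $U,V$ have orthonormal columns, with $\Lambda(A_U)\cap\Lambda(B_V)=\emptyset$. Let $Y$ solve \eqref{eq:proj}, and let $R=AUYV^H-UYV^HB-\vec u\vec v^H$. Denote by $\vec r_A$ and $\vec r_B$ the shifted residuals of $(A,\vec u,U)$ and $(B^H,\vec v,V)$.
\begin{enumerate}
\item[(i)] We have $R=\rho_{1,2}+\rho_{2,1}+\rho_{2,2}$, with terms that are orthogonal in the Frobenius inner product and are given by
\begin{align*}
 \rho_{2,1}&=-\frac1{2\pi i}\oint_{\gamma_1}\vec r_A(z)\,\vec v^HV(z-B_V)^{-1}dz\;V^H,\\
 \rho_{1,2}^H&=-\frac1{2\pi i}\oint_{\gamma_2}\vec r_B(z)\,\vec u^HU(z-A_U^H)^{-1}dz\;U^H,\\
 \rho_{2,2}&=-(I-UU^H)\vec u\vec v^H(I-VV^H).
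\end{align*}
Here $\gamma_1$ encloses $\Lambda(B_V)$ but not $\Lambda(A_U)$, and $\gamma_2$ encloses $\Lambda(A_U^H)$ but not $\Lambda(B_V^H)$.
\item[(ii)] Let $E\supseteq\W(A)$ and $F\supseteq\W(B)$ be disjoint compact sets. Suppose that $U$ spans $\rat_h(A,\vec u)$ with poles $\tau$-greedy on $F$, and that $V$ spans $\rat_k(B^H,\vec v)$ with poles $\tau$-greedy on $\bar E$. Put
\[
 \varepsilon_A=C_h(\kappa(A,F),\tau)\prod_{l=1}^hZ_l(A,F)^{1/l},\qquad
 \varepsilon_B=C_k(\kappa(B^H,\bar E),\tau)\prod_{l=1}^kZ_l(B^H,\bar E)^{1/l}.
\]
Then $\max_F\norm{\vec r_A}_2\le\varepsilon_A\norm{\vec u}_2$, $\max_{\bar E}\norm{\vec r_B}_2\le\varepsilon_B\norm{\vec v}_2$, and
\[
 \norm R_F\le(1+\sqrt2)\big(\varepsilon_A\norm{\vec u}_2\norm{\vec v}_F+\varepsilon_B\norm{\vec u}_F\norm{\vec v}_2\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:CR}
In the setting of \cite{CR}, let $R_A^G$ be the quotient of the monic block characteristic polynomial of $A_U$ by the pole polynomial. By \cite[Lemma~6.6]{CR},
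\begin{equation}\label{eq:RG}
 \vec r_A(z)=\big(R_A^G(A)\circ\vec u\big)R_A^G(z)^{-1},
\end{equation}
where $\circ$ is the action of a rational matrix on a block vector defined there. Substituting \eqref{eq:RG} and its analogue for $B$ in (i) gives \cite[Theorem~6.1]{CR}, up to conventions on signs and adjoints. Part (i) is a simple variant of the arguments in \cite{Beck,CR}, and the substance of the theorem is (ii). The rules of \cite{CR} look only at the second factor in \eqref{eq:RG}. The greedy rule also keeps the first, which records how far each direction in the block has converged.
\end{remark}

\begin{corollary}\label{cor:rate}
In Theorem~\ref{thm:main}(ii), let $h=k$, and let $E,F$ be convex and not points. There are numbers $c_k=e^{o(k)}$, depending only on $E$, $F$ and $\tau$, such that
\[
 \norm R_F\le c_k\,q(E,F)^k\,\big(\norm{\vec u}_2\norm{\vec v}_F+\norm{\vec u}_F\norm{\vec v}_2\big).
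\]
If $Z_l(E,F)=O(q^l)$, then one can take $c_k=e^{O(\log^2k)}$.
\end{corollary}

\begin{proof}
The spectral norm is at most twice the numerical radius. So both values of $\kappa$ are at most $2D/\dist(E,F)$, where $D=\max_{x\in E,y\in F}|x-y|$. By \eqref{eq:ZAZE}, both products of Zolotarev numbers are at most $e^{O(\log k)}\prod_{l\le k}Z_l(E,F)^{1/l}$. The last product is $e^{o(k)}q^k$ by \eqref{eq:gonchar} and Ces\`aro summation, and it is at most $e^{O(\log k)}q^k$ if $Z_l(E,F)=O(q^l)$.
\end{proof}

The condition $Z_l(E,F)=O(q^l)$ holds for two real intervals \cite{BT} and for convex sets with interior points \cite{RTW}.

\begin{remark}
Theorem~\ref{thm:main} can be much stronger than the corollary. If $A$ is normal, then $\varepsilon_A$ involves $Z_l(\Lambda(A),F)$. Hence the method benefits from gaps and clusters in $\Lambda(A)$ without being told where they are.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

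We need one more lemma, which is Wilkinson's averaging argument \cite{Wilk} in abstract form.

\begin{lemma}\label{lem:wilk}
Let $\sigma_0,\dots,\sigma_k>0$ and $\gamma_1,\dots,\gamma_k\ge0$ satisfy
\[
 \prod_{l=1}^L\sigma_{k-L+l}\le\sigma_{k-L}^L\prod_{l=1}^L\gamma_l,\qquad 1\le L\le k .
\]
Then $\sigma_k\le\sigma_0\prod_{l=1}^k\gamma_l^{1/l}$.
\end{lemma}

\begin{proof}
Let $\Gamma_L=\gamma_1\cdots\gamma_L$, and let $G_L$ be the geometric mean of $\sigma_{k-L+1},\dots,\sigma_k$. The hypothesis says that $G_L\le\sigma_{k-L}\Gamma_L^{1/L}$. For $L<k$ we have $G_{L+1}^{L+1}=G_L^L\sigma_{k-L}$, whence $G_L\le G_{L+1}\Gamma_L^{1/(L(L+1))}$. Therefore
\[
 \sigma_k=G_1\le\sigma_0\,\Gamma_k^{1/k}\prod_{L=1}^{k-1}\Gamma_L^{1/(L(L+1))}.
\]
The exponent of $\gamma_l$ on the right is $\frac1k+\sum_{L=l}^{k-1}\frac1{L(L+1)}=\frac1l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Equation \eqref{eq:proj} says that $U^HRV=0$. Hence $R$ is the orthogonal sum of $\rho_{1,2}=UU^HR$, $\rho_{2,1}=RVV^H$ and $\rho_{2,2}=(I-UU^H)R(I-VV^H)$. The formula for $\rho_{2,2}$ is immediate.

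Put $\vec y(z)=U(z-A_U)^{-1}U^H\vec u$ and $M(z)=\vec v^HV(z-B_V)^{-1}$. The integral formula for the solution of \eqref{eq:proj} gives $UY=-\frac1{2\pi i}\oint_{\gamma_1}\vec y(z)M(z)\,dz$. Since $M(z)B_V=zM(z)-\vec v^HV$ and $\vec y$ is holomorphic inside $\gamma_1$,
\[
 AUY-UYB_V=\frac1{2\pi i}\oint_{\gamma_1}(z-A)\vec y(z)M(z)\,dz
 =\vec u\vec v^HV-\frac1{2\pi i}\oint_{\gamma_1}\vec r_A(z)M(z)\,dz .
\]
The left-hand side is $RV+\vec u\vec v^HV$, which proves the formula for $\rho_{2,1}$. Applying it to the data $(B^H,A^H,\vec v,-\vec u)$, whose residual is $-R^H$, gives the formula for $\rho_{1,2}$.

(ii) We first bound $\sigma_h=\max_F\norm{\vec r_A}_2$. Write $\kappa=\kappa(A,F)$ and $Z_l=Z_l(A,F)$. By Lemma~\ref{lem:quasi}, $\sigma_j=0$ implies $\sigma_h=0$ for $j\le h$, so we may assume $\sigma_0,\dots,\sigma_h>0$. Let $\xi_{h+1}$ be a maximizer of $\norm{\vec r_h}_2$ on $F$. The points $\xi_1,\dots,\xi_{h+1}$ are distinct, because $\vec r_j$ vanishes at $\xi_1,\dots,\xi_j$ but not at $\xi_{j+1}$.

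Fix $1\le L\le h$ and put $j=h-L$. Let $x_i=\xi_{j+1+i}$ for $0\le i\le L$, and define $d_0,\dots,d_L$ as in Lemma~\ref{lem:volume}. For $1\le l\le L$, choose coefficients $\alpha_i$ attaining the distance $d_l$, and set
\[
 f(x)=1-(x_l-x)\sum_{i<l}\frac{\alpha_i}{x_i-x}.
\]
Then $f(x_l)=1$ and $\norm{f(A)}_2\le\Delta d_l$. The greedy property and Lemma~\ref{lem:restart} give
\[
 \tau\sigma_{j+l}\le\norm{\vec r_{j+l}(x_l)}_2\le\kappa\,\Delta d_l\,\sigma_j .
\]
We multiply these inequalities and use $\Delta d_0\ge1$, Lemma~\ref{lem:volume} and $(L+1)^{L+1}\le e^L(L+1)!$. The result is
\[
 \prod_{l=1}^L\sigma_{j+l}\le\Big(\frac{\kappa\sigma_j}\tau\Big)^L\big(\kappa(L+1)\big)^{L+1}\prod_{l=1}^LZ_l
 \le\sigma_j^L\,\kappa\prod_{l=1}^L\frac{e\,\kappa^2(l+1)Z_l}\tau .
\]
Now apply Lemma~\ref{lem:wilk}, with the extra factor $\kappa$ absorbed in $\gamma_1$. Since $\sigma_0\le\kappa\norm{\vec u}_2$, we obtain $\sigma_h\le\varepsilon_A\norm{\vec u}_2$. The same argument bounds $\vec r_B$.

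Finally, $\rho_{2,2}=0$ because $UU^H\vec u=\vec u$. Vectorizing the first formula in (i) yields
\[
 \operatorname{vec}(\rho_{2,1}V)=-\Big(\frac1{2\pi i}\oint_{\gamma_1}(z-B_V^T)^{-1}\otimes\vec r_A(z)\,dz\Big)\operatorname{vec}(\vec v^HV).
\]
As $\W(B_V^T)=\W(B_V)\subseteq F$ and $\vec r_A$ is holomorphic near $F$, \eqref{eq:CP} gives $\norm{\rho_{2,1}}_F\le(1+\sqrt2)\sigma_h\norm{\vec v}_F$. The term $\rho_{1,2}$ is treated in the same way.
\end{proof}

\subsection{Sharpness}

The approximation in Corollary~\ref{cor:rate} has rank at most $(k+1)b$. A standard maximal volume argument shows that no method of comparable rank has a better rate.

\begin{proposition}\label{prop:lower}
Let $E,F$ be as in Corollary~\ref{cor:rate}, and let $D=\max_{x\in E,y\in F}|x-y|$. For all $k,b\ge1$ there are diagonal matrices $A,B$ with spectra in $E,F$, and $\vec u=\vec v$ with orthonormal columns, such that every $\tilde X$ of rank at most $kb$ satisfies
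\[
 \norm{A\tilde X-\tilde XB-\vec u\vec v^H}_F\ge\frac{\dist(E,F)}{D}\,\frac{\sqrt b\;q^k}{(k+1)^2}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal V_l$ be the largest modulus of an $l\times l$ determinant $\det[1/(x_i-y_j)]$ with $x_i\in E$ and $y_j\in F$. By Cauchy's formula, appending a pair $(x,y)$ multiplies this modulus by $|f(x)/f(y)|/|x-y|$, where $f(z)=\prod_i(z-x_i)/(z-y_i)$. Hence $\mathcal V_{k+1}\ge \mathcal V_kq^k/D$ by \eqref{eq:gonchar}.

Let $M=[1/(x_i-y_j)]$ attain $\mathcal V_{k+1}$. By Cramer's rule, the entries of $M^{-1}$ are at most $\mathcal V_k/\mathcal V_{k+1}$ in modulus, so $s_{k+1}(M)\ge q^k/((k+1)D)$. Take $A=\operatorname{diag}(x_i)\otimes I_b$, $B=\operatorname{diag}(y_j)\otimes I_b$ and $\vec u=\vec v=(1,\dots,1)^T\otimes I_b/\sqrt{k+1}$. Then $X=M\otimes I_b/(k+1)$, so $\norm{X-\tilde X}_F\ge\sqrt b\,s_{k+1}(M)/(k+1)$. The residual is at least $\dist(E,F)\norm{X-\tilde X}_F$.
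\end{proof}

Next we show that $C_k$ cannot be replaced by a constant in the bound for the shifted residual. The example uses the binary structure of Leja points on a disk \cite{BC}.

\begin{proposition}\label{prop:disk}
For every $\tau<1$ there are a closed disk $F$ disjoint from the closed unit disk and constants $q\in(0,1)$, $c>0$ with the following property. Whenever $k+1$ is a power of two, there are a matrix $A$ with $\norm A_2\le1$ and $Z_l(A,F)\le q^l$ for all $l$, a unit vector $\vec u$, and $\tau$-greedy poles such that $\sigma_k\ge c(k+1)q^k$.
\end{proposition}

\begin{proof}
Take $F=\{|z-a|\le1\}$ with $a>2$ and $(a-1)/(a+1)>\tau$. Let $w$ be a M\"obius map that sends the exterior of the unit disk onto the unit disk, and $F$ onto a disk $\{|w|\le q\}$. For every contraction $A$, von Neumann's inequality applied to $f=w^{-l}$ gives $Z_l(A,F)\le q^l$.

First let $A$ be multiplication by $x$ on the Hardy space $H^2$, and let $\vec u=1$. For distinct poles, $\rat_j$ is spanned by the reproducing kernels at $0,1/\bar\xi_1,\dots,1/\bar\xi_j$. These points are the zeros of the Blaschke product $\Theta(x)=x\prod_{i\le j}(1-\bar\xi_ix)/(x-\xi_i)$. So $\Theta/\Theta(z)$ is orthogonal to $\rat_j$, and it has the form $1-(z-x)y(x)$ with $y\in\rat_j$. It is therefore $\vec r_j(z)$. By M\"obius invariance, with $w_i=w(\xi_i)$,
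\[
 \norm{\vec r_j(z)}=\frac{\Pi_j(w(z))}{|z|},\qquad \Pi_j(w)=\prod_{i=1}^j\Big|\frac{w-w_i}{1-\bar w_iw}\Big| .
\]

Choose $w_{j+1}=q\exp(\pi i\sum_s2^{-m_s})$, where $j=\sum_s2^{m_s}$ is the binary expansion of $j$. Then $w_1,\dots,w_j$ split into regular polygons $\{w^{M_s}=\zeta_s\}$ with $M_s=2^{m_s}$ and $|\zeta_s|=q^{M_s}$, and $w_{j+1}^{M_s}=-\zeta_s$ for every $s$. Each polygon contributes to $\Pi_j$ the factor $|w^{M_s}-\zeta_s|/|1-\bar\zeta_sw^{M_s}|$. On $|w|\le q$ this factor is largest at $w_{j+1}$, where it equals $2q^{M_s}/(1+q^{2M_s})$. Hence $w_{j+1}$ maximizes $\Pi_j$, and the poles are greedy with parameter $(a-1)/(a+1)$. If $k+1$ is a power of two, then
\[
 \max_{|w|\le q}\Pi_k(w)\ge\frac{(k+1)q^k}{\prod_{s\ge1}(1+q^{2^s})}=(1-q^2)(k+1)q^k .
\]

Now replace $A$ by its $n\times n$ section. As $n\to\infty$ the vectors spanning $\rat_j$ converge, so $\norm{\vec r_j(z)}$ converges uniformly on $F$ for each $j\le k$. For large $n$ the same poles are $\tau$-greedy, and the claim holds with $c=(1-q^2)/(2a+2)$.
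\end{proof}

\section{Hermitian coefficients}\label{sec:herm}

In this section $E=[e_1,e_2]$ and $F$ are disjoint compact real intervals, neither of them a point. We put $\kappa=\max_{x\in E,y\in F}|x-y|/\dist(E,F)$, which bounds $\kappa(A,F)$ for every Hermitian $A$ with $\Lambda(A)\subseteq E$. Here the loss is only polynomial.

\begin{theorem}\label{thm:herm}
Let $A$ be Hermitian with $\Lambda(A)\subseteq E$, and let the poles be $\tau$-greedy on $F$. Then
\[
 \sigma_k\le C\,(k+1)^\beta\,q(E,F)^k\,\norm{\vec u}_2,\qquad \beta=4+18\log(6\kappa/\tau),
\]
where $C$ depends only on $E$, $F$ and $\tau$. If $B$ is also Hermitian, then Corollary~\ref{cor:rate} holds with $c_k=O(k^\beta)$.
\end{theorem}

The function $w(x)=\sqrt{(x-e_2)/(x-e_1)}$ maps the complement of $E$ in the Riemann sphere onto the right half-plane, with $w(\infty)=1$. It maps $F$ onto an interval of positive numbers. We write $w_i=w(\xi_i)$.

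\begin{lemma}\label{lem:blaschke}
Let $A$ be Hermitian with $\Lambda(A)\subseteq E$. For arbitrary poles in $F$, for $j<l$ and for $z\in F$,
\[
 \norm{\vec r_l(z)}_2\le2\kappa\,\norm{\vec r_j(z)}_2\prod_{i=j+1}^l\frac{|w(z)-w_i|}{w(z)+w_i}.
\]
\end{lemma}

\begin{proof}
We may assume that $z$ is not a pole. Let $\Theta=\prod_{i=j+1}^l(w-w_i)/(w+w_i)$. The rational Chebyshev function $f=(\Theta+1/\Theta)/2$ is even in $w$. As a function of $x$, it is the quotient of an element of $\pol_{l-j}$ by $\prod_{i=j+1}^l(x-\xi_i)$. On $E$ we have $|\Theta|=1$, so $|f|\le1$. At $z$ the value of $\Theta$ is real, so $|f(z)|\ge1/(2|\Theta|)$. Apply Lemma~\ref{lem:restart} to $f/f(z)$.
\end{proof}

In the variable $t=\log w$, the factors in this product are $e^{-g(t-t')}$, where
\[
 g(s)=-\log\tanh(|s|/2).
\]
On $(0,\infty)$ the function $g$ is convex and decreasing, with $g'(s)=-1/\sinh s\ge-1/s$. The next lemma adapts to $g$ the two-point switching strategy that Andrievskii and Nazarov \cite{AN} devised for the logarithmic kernel.

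\begin{lemma}\label{lem:bracket}
Let $k\ge1$, let $t_0,\dots,t_k\in[0,T]$ be distinct, and let $K\ge0$. Suppose that the real numbers $a_0,\dots,a_k$ satisfy
\begin{equation}\label{eq:chain}
 a_l+K\ge a_j+\sum_{i=j}^{l-1}g(t_l-t_i),\qquad 0\le j<l\le k .
\end{equation}
Put $\alpha=1+(K+\log3)/\log(5/4)$. Then, for all $y\in[0,T]$ with $d(y)=\min_{i<k}|y-t_i|>0$,
\[
 a_k+K\ge a_0+\sum_{i=0}^{k-1}g(y-t_i)-2\alpha\log\frac{2T}{d(y)} .
\]
\end{lemma}

\begin{proof}
Define $\psi_0\equiv a_0$ and $\psi_{l+1}(s)=\max\{\psi_l(s),a_l\}+g(s-t_l)$. Then \eqref{eq:chain} says that $a_l\ge\psi_l(t_l)-K$ for all $l$.

We construct brackets $s_l^-<y<s_l^+$ backwards, starting from $s_k^-=-T$ and $s_k^+=2T$. To pass from $l+1$ to $l$, consider the endpoint on the same side of $y$ as $t_l$. Let $\ell$ be its distance from $y$, and let $\ell'=|y-t_l|$. If $\ell'<\frac45\ell$, we replace this endpoint by $t_l$. Otherwise we keep the bracket. Let $\mu_l$ be the probability measure on $\{s_l^-,s_l^+\}$ with mean $y$, and let $\Psi_l=\int\psi_l\,d\mu_l$. Clearly $\Psi_0=a_0$. Since $|s_k^\pm-t_i|\ge T\ge|t_k-t_i|$, we also have $\Psi_k\le\psi_k(t_k)\le a_k+K$.

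We compare $\Psi_{l+1}$ with $\Psi_l$, assuming by symmetry that $t_l<y$. Write $s^\pm=s_{l+1}^\pm$, $\theta=\mu_{l+1}(\{s^-\})$ and $I=\int g(s-t_l)\,d\mu_{l+1}(s)$. Note that $(1-\theta)(s^+-y)=\theta\ell$.

Suppose first that the bracket is kept. If $t_l<s^-$, then $I\ge g(\ell')$ by convexity. If $t_l>s^-$, then $0<\ell-\ell'\le\ell'/4$. Bounding $g(s^+-t_l)$ by the tangent line at $\ell'$, we find
\[
 I-g(\ell')\ge\theta\Big(g(\ell'/4)-g(\ell')-\frac{\ell}{\sinh\ell'}\Big)
 \ge\frac{\theta\ell'}{\sinh\ell'}\Big(\log4-\frac54\Big)\ge0 .
\]
The second inequality uses the fact that $s/\sinh s$ is decreasing. In both cases $\Psi_{l+1}\ge\Psi_l+g(y-t_l)$.

Suppose now that $s^-$ is replaced by $t_l$. Then $\mu_l$ is obtained from $\mu_{l+1}$ by moving to $t_l$ all the mass at $s^-$ and part of the mass at $s^+$. Hence $\int\max\{\psi_l,a_l\}\,d\mu_{l+1}\ge\Psi_l-K$. Moreover $\int|s-t_l|\,d\mu_{l+1}\le2\theta\ell+\ell'\le3\ell$, so Jensen's inequality gives $I\ge g(3\ell)\ge g(\ell')-\log(3\ell/\ell')$. Since $\ell/\ell'>5/4$,
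\[
 \Psi_{l+1}\ge\Psi_l+g(y-t_l)-\alpha\log(\ell/\ell').
\]
On each side of $y$, the terms $\log(\ell/\ell')$ telescope to at most $\log(2T/d(y))$. Summation over $l$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:herm}]
As in the proof of Theorem~\ref{thm:main}, we may assume that $k\ge1$, that $\sigma_0,\dots,\sigma_k>0$, and that $\xi_1,\dots,\xi_{k+1}$ are distinct. Translate the variable $t=\log w$ so that $F$ corresponds to $[0,T]$, and let $t_i$ correspond to $\xi_{i+1}$. Lemma~\ref{lem:blaschke} gives \eqref{eq:chain} with $a_l=-\log\sigma_l$ and $K=\log(2\kappa/\tau)$.

In this variable, $g(t-t')$ is the Green function of the complement of $E$. Let $\nu$ be the corresponding equilibrium measure of $F$, transported to $[0,T]$. It is classical \cite{ST} that $\int g(y-t)\,d\nu(y)=\log(1/q)$ for all $t\in[0,T]$. Its density on $F$ is a multiple of $\prod_e|x-e|^{-1/2}$, where $e$ runs over the four endpoints of $E$ and $F$. Consequently $\nu\{d\le sT\}\le C_1k\sqrt s$ for some $C_1=C_1(E,F)\ge1$, and
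\[
 \int\log\frac T{d(y)}\,d\nu(y)\le\int_0^\infty\min\{1,C_1ke^{-s/2}\}\,ds=2\log(C_1k)+2 .
\]
Integrating the inequality of Lemma~\ref{lem:bracket} against $\nu$ yields $\sigma_k\le C_2k^{4\alpha}q^k\sigma_0$, with $C_2=C_2(E,F,\tau)$. It remains to note that $4\alpha\le\beta$ and $\sigma_0\le\kappa\norm{\vec u}_2$. The claim on $R$ follows from the last step in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Pole selection by determinants}\label{sec:det}

Let $A_j$ be the projection of $A$ onto $\rat_j(A,\vec u)$. The strategy \texttt{ADM} of \cite{DS,CR} takes as $\xi_{j+1}$ a maximizer on $F=\W(B)$ of
\[
 D_j(z)=\frac{|Q_j(z)|^b}{|\det(z-A_j)|}.
\]
For $b=1$ this is the greedy rule, by \eqref{eq:RG}, so Theorem~\ref{thm:main} applies. We show that the situation changes at $b=2$.

Let $\lambda>1$, $E=[1,\lambda]$ and $F=-E$, and consider the Lyapunov equation $AX+XA=\vec u\vec u^H$ with $A$ Hermitian and $\W(A)=E$. We allow any poles in $F$ such that
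\begin{equation}\label{eq:adm}
 D_j(\xi_{j+1})\ge\tau\max_FD_j,\qquad j\ge0 .
\end{equation}
This also covers \texttt{sADM}. Indeed, let $d_1\le\dots\le d_{2j+2}$ be the distances from $z$ to the eigenvalues of $A_j$. That rule maximizes $|Q_j(z)|/\prod_id_{2i-1}$. The square of this function is $D_j(z)\prod_id_{2i}/d_{2i-1}$, which lies between $D_j(z)$ and $\lambda D_j(z)$.

\begin{theorem}\label{thm:adm}
Let $\lambda>1$, $0<\tau\le1$ and
\[
 0<q'<q_{\det}:=\Big(\frac{\lambda^{1/4}-1}{\lambda^{1/4}+1}\Big)^2 .
\]
There is $c=c(\lambda,\tau,q')>0$ with the following property. For every $k\ge1$ there are a real diagonal matrix $A$ with $\W(A)=[1,\lambda]$ and a block vector $\vec u\in\R^{n\times2}$ with orthonormal columns such that, for all poles satisfying \eqref{eq:adm} and all $\tilde X$ with columns in $\rat_k(A,\vec u)$,
\[
 \norm{A\tilde X+\tilde XA-\vec u\vec u^H}_F\ge c\,(q')^k .
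\]
\end{theorem}

By comparison, greedy poles give the rate $q(E,F)\le\exp(-\pi^2/\log(4\lambda))$ on every such problem; see \cite{BT} for this inequality. For $\lambda=10^8$ we have $q_{\det}>0.96$ and $q(E,F)<0.61$. In the example below, one column of $\vec u$ converges almost at once, but it continues to attract the poles through the determinant.

\begin{proof}
Constants, including those implied by $\asymp$, may depend on $\lambda,\tau,q'$, but not on $k$ or on the poles. We use the map $w$ of Section~\ref{sec:herm}, which sends $F$ onto
\[
 J=[w_-,w_+],\qquad w_-^2=\frac{2\lambda}{\lambda+1},\quad w_+^2=\frac{\lambda+1}2 .
\]
Put $P_j(w)=\prod_{i\le j}(w-w_i)$ and $\Theta_j(z)=\prod_{i\le j}(w(z)-w_i)/(w(z)+w_i)$. Let $\mu$ be the arcsine distribution on $E$.

\emph{Step 1: the example.} Take $A=A'\oplus A''$ and $\vec u=u'\oplus u''$, where $u'$ and $u''$ are unit vectors with equal positive entries. The diagonal matrix $A'$ has $k+2$ distinct eigenvalues in $E\cap[1,1+1/(k+1)]$. The diagonal entries $x_1,\dots,x_N$ of $A''$ are the $N$ Chebyshev extreme points of $E$. Their normalized counting measure converges weakly to $\mu$, and weak convergence is uniform on compact sets of continuous functions. So we can fix $N\ge k+2$ such that, for all poles in $F$, all $j\le k$ and all $f\in\pol_{j+1}/Q_j$,
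\begin{equation}\label{eq:quad}
 \norm{f(A'')u''}_2^2\ge\frac12\int|f|^2d\mu,\qquad
 \frac1N\sum_{s=1}^N|\Theta_k(-x_s)|^2\ge\frac12\int|\Theta_k(-x)|^2d\mu(x).
\end{equation}
For $j\le k$, the space $\rat_j(A,\vec u)$ is the direct sum of $\rat_j(A',u')$ and $\rat_j(A'',u'')$, each of dimension $j+1$.

\emph{Step 2: a lower bound.} We claim that
\begin{equation}\label{eq:minres}
 \norm{u''-(z-A'')y}_2\ge c_1|\Theta_j(z)|,\qquad z\in F,\quad y\in\rat_j(A'',u''),\quad j\le k .
\end{equation}
This is trivial if $z$ is a pole. Otherwise the vector on the left is $f(A'')u''$, with $f\in\pol_{j+1}/Q_j$ and $f(z)=1$. The function $H=f\,\Theta_j\,(w-1)/(w+1)$ is bounded and holomorphic off $E$, including at infinity, and its boundary values have modulus $|f|$. By subharmonicity, $|H(z)|^2$ is at most the integral of $|f|^2$ against the harmonic measure at $z$. By Harnack's inequality, this measure is at most a constant times $\mu$, the harmonic measure at infinity. Since $w_->1$, the claim follows from \eqref{eq:quad}.

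\emph{Step 3: the poles are approximate Leja points in $J$.} Let $\chi_j'$ and $\chi_j''$ be the characteristic polynomials of the projections of $A'$ and $A''$, so that $D_j=|Q_j/\chi_j'|\,|Q_j/\chi_j''|$. By \eqref{eq:RG} with $b=1$, the function $|Q_j/\chi_j''|$ is proportional to the norm of the shifted residual for $(A'',u'')$. By \eqref{eq:minres} and Lemmas~\ref{lem:quasi} and \ref{lem:blaschke}, that norm is $\asymp|\Theta_j(z)|$ on $F$. The roots of $\chi_j'$ lie within $1/(k+1)$ of $1$, so $|\chi_j'(z)|\asymp|z-1|^j$ on $F$. Moreover
\[
 |w(z)^2-w_i^2|=\frac{(\lambda-1)\,|z-\xi_i|}{|z-1|\,|\xi_i-1|}.
\]
Hence, for some $N_j>0$ independent of $z$, and with $w=w(z)$,
\[
 D_j(z)\asymp N_j\prod_{i\le j}|w^2-w_i^2|\,\frac{|w-w_i|}{w+w_i}=N_j\,|P_j(w)|^2 .
\]
Write $M_j=\max_J|P_j|$. By \eqref{eq:adm}, there is a constant $\tau'\in(0,1]$ with $|P_j(w_{j+1})|\ge\tau'M_j$ for $j<k$. We redefine $w_{k+1}$ so that this also holds for $j=k$.

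\emph{Step 4: the size of $P_k$.} Let $\eta=(w_+-w_-)/4$ be the capacity of $J$. For $j+l\le k$,
\[
 \tau'M_{j+l}\le M_j\prod_{i=1}^l|w_{j+l+1}-w_{j+i}| .
\]
Multiplication over $l=1,\dots,L$ produces a Vandermonde determinant of order $L+1$. We write it in the basis of the monic Chebyshev polynomials of $J$, whose norms are $2\eta^l$ for $l\ge1$. Hadamard's inequality bounds it by
\[
 (L+1)^{(L+1)/2}\prod_{l=1}^L2\eta^l\le\prod_{l=1}^L2e(l+1)\eta^l .
\]
Lemma~\ref{lem:wilk} now gives $M_k\le\eta^ke^{\epsilon_k}$, where $\epsilon_k=\sum_{l\le k}l^{-1}\log(2e(l+1)/\tau')=o(k)$.

\emph{Step 5: the size of $\Theta_k$.} Let $\omega$ be the arcsine distribution on $J$, and let $G$ be the Green function of the complement of $J$ with pole at infinity. The function $\phi=\epsilon_k+k\log\eta-\log|P_k|$ is nonnegative on $J$. Since the roots of $P_k$ lie in $J$, we have $\int\phi\,d\omega=\epsilon_k$. The Bernstein--Walsh inequality $|P_k(-w)|\le M_ke^{kG(-w)}$ gives
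\[
 |\Theta_k(z)|=\frac{|P_k(w)|}{|P_k(-w)|}\ge e^{-\phi(w)-kG(-w)},\qquad w=w(z)\in J .
\]
From $w_+/w_-=(\lambda+1)/(2\sqrt\lambda)$ we compute
\[
 e^{-G(-w_-)}=\frac{\sqrt{w_++w_-}-\sqrt{2w_-}}{\sqrt{w_++w_-}+\sqrt{2w_-}}=q_{\det}.
\]
Fix $q''\in(q',q_{\det})$ and a nondegenerate interval $J_0\subseteq J$ on which $e^{-G(-w)}\ge q''$. By Markov's inequality, $\phi\le2\epsilon_k/\omega(J_0)$ on a subset of $J_0$ of measure at least $\omega(J_0)/2$. The map $x\mapsto w(-x)$ is a diffeomorphism of $E$ onto $J$, so it carries $\mu$ to a measure comparable with $\omega$. Therefore
\begin{equation}\label{eq:theta}
 \int|\Theta_k(-x)|^2d\mu(x)\ge c_2\,e^{-4\epsilon_k/\omega(J_0)}(q'')^{2k}\ge c_3\,(q')^{2k}.
\end{equation}

\emph{Step 6: the residual.} The solution is $X=X'\oplus X''$, and the $s$th column of $X''$ is $N^{-1/2}(A''+x_s)^{-1}u''$. By \eqref{eq:minres} with $z=-x_s$, its distance from $\rat_k(A'',u'')$ is at least $c_1N^{-1/2}|\Theta_k(-x_s)|/(2\lambda)$. Summing squares and using \eqref{eq:quad} and \eqref{eq:theta}, we get $\norm{X-\tilde X}_F\ge c_4(q')^k$. The residual is at least $2\norm{X-\tilde X}_F$, because $A$ is diagonal with entries at least $1$.
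\end{proof}

Theorem~\ref{thm:adm} is a worst-case statement, and the matrix depends on $k$. It does not conflict with the good performance reported in \cite{CR}. It shows that, for large $\lambda$, no bound like Corollary~\ref{cor:rate} can hold for \texttt{ADM} or \texttt{sADM}.

\section{Conclusions}

Choosing each pole by the norm of the shifted residual makes block rational Krylov projection converge at the best rate available to a low-rank method. The guarantee holds for all block sizes, tolerates deflation and inexact maximization, and adapts to the spectrum of normal coefficients. The determinant rules share it when $b=1$, and lose it when $b=2$.

Some questions remain open. For general matrices, the optimal factor $C_k$ lies between a multiple of $k$ and $e^{O(\log^2k)}$, and we have shown it to be polynomial only in the Hermitian case. Our constants are pessimistic in their dependence on $\kappa$, and we have not compared the rules numerically. Finally, the search sets are fixed here, as in the derivation in \cite{CR}. Variants that update them from Ritz values, as in \cite{DS}, are not covered.

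\end{document}
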